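# The σ as a non-ordinary meson from large $N_c$, its residue and planar positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the velocity of the $\sigma$, or $f_0(500)$, pole with respect to the number of colors at $N_c=3$ equals its measured residue divided by the planar $\pi\pi$ partial wave at the pole, up to a relative correction $\epsilon=O(1/N_c^2)$. Crossing and positivity bound that partial wave, with all spins included and at the physical pion mass. For any spectrum of ordinary scalars, the $\sigma$ cannot become narrower at constant mass unless $|\epsilon|>0.46$. If the $\rho$ is the lightest non-Goldstone meson of the planar theory, the $\sigma$ width grows with $N_c$ provided $|\epsilon|<0.13$. For a realistic spectrum, $|\epsilon|<0.54$ suffices. No unitarization model, chiral loop or renormalization scale is used.

*Keywords:* scalar mesons, large $N_c$, dispersion relations

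## 1. Introduction

We determine here the direction in which the $\sigma$ pole moves when $N_c$ is increased from its physical value, without choosing a unitarization method.

This direction is a test of the nature of the $\sigma$. An ordinary $\bar qq$ meson has a mass of order one and a width of order $1/N_c$ [1]. Glueballs, and tetraquarks that survive the limit [2], also become narrow at constant mass. Peláez [3] found that the $\rho$ and $K^*$ follow the $\bar qq$ pattern, whereas the $\sigma$ and $\kappa$ become wider. He used one-loop Chiral Perturbation Theory (ChPT), unitarized with the Inverse Amplitude Method (IAM), and rescaled fitted chiral parameters $L_i(\mu)$ at a chosen scale $\mu$.

Later studies included two loops [4], resonance fields or the $\eta'$ [5], or inserted an $N_c$ dependence into a dispersive amplitude [6]. They broadly agree near $N_c=3$. However, each relies on a model, and the trajectory is sensitive to the poorly known combination $25L_2+11L_3$ [7]. Refs. [8, 9] avoided unitarization by finding observables with strongly suppressed $1/N_c$ corrections. Ref. [9] showed in this way that a $\bar qq$ $\sigma$ needs unnatural coefficients, but that argument does not say where the pole goes. Most recently, the numerical Gauge Theory Bootstrap has found a growing mass and width [10].

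We follow Refs. [8, 9] in looking for a quantity free of the first $1/N_c$ correction, and show that the pole velocity is one. It depends only on the residue, known from Roy-type equations, and on the planar amplitude, which obeys positivity constraints [11, 12]. To our knowledge, this gives the first analytic derivation of the growth of the $\sigma$ width that does not depend on a unitarization model.

In Section 2 we obtain a representation of the planar S wave with a bounded remainder. In Section 3 we relate it to the pole velocity. Section 4 evaluates it at the $\sigma$ pole, and Section 5 draws the consequences.

## 2. Pion-pion scattering in the planar limit

At leading order, the isospin amplitudes are $3/N_c$ times

$$
T^0=\tfrac32\,[\mathcal M(s,t)+\mathcal M(s,u)]-\tfrac12\,\mathcal M(t,u),\qquad T^1=\mathcal M(s,t)-\mathcal M(s,u),\qquad T^2=\mathcal M(t,u), \tag{1}
$$

with $s+t+u=4m_\pi^2$. We fix units and quark masses by keeping $m_\rho=775$ MeV and $m_\pi=139.6$ MeV. We assume the following properties, of which the first two are the usual planar ones [11, 12].

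1. $\mathcal M(s,t)$ is symmetric and meromorphic, with poles only at $s=m_a^2$ or $t=m_a^2$, where $m_a>2m_\pi$. Near a pole, $\mathcal M\simeq c_aP_{J_a}(z_a(t))/(m_a^2-s)$ with $c_a>0$. Here $z_a(t)=1+2t/\Delta_a$ and $\Delta_a=m_a^2-4m_\pi^2$.
2. Once-subtracted dispersion relations converge at fixed $t$ and at fixed $u$ in a neighborhood of zero. This expresses that the planar Regge intercepts lie below one.
3. No meson with $J_a\ge1$ is lighter than the $\rho$.

The scalars are arbitrary. In particular, a $\bar qq$ scalar at 450 MeV is allowed.

Let us define

$$
\frac1{F^2}=\sum_a\frac{c_a}{m_a^4},\qquad w_a=\frac{F^2c_a}{m_a^4},\qquad \lambda=\sum_{J_a\ \rm even}\frac{w_a}{m_a^2},\qquad \nu=\sum_{J_a\ \rm odd}\frac{w_a}{\Delta_a}, \tag{2}
$$

so that $\sum_a w_a=1$. By the Adler–Weisberger sum rule, $F$ is the planar decay constant scaled to $N_c=3$, up to pion mass corrections. We also write $F^2\mathcal M(0,0)=-2\xi m_\pi^2$. Thus $\xi$ is the $I=2$ scattering length in units of its current algebra value.

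With $D_a(x)=x/(1-x/m_a^2)$, the two dispersion relations read

$$
F^2\mathcal M(s,t)=-2\xi m_\pi^2+\sum_aw_a\big[D_a(t)+D_a(s)P_{J_a}(z_a(t))\big], \tag{3}
$$

$$
F^2\mathcal M(s,t)=C(u)+\sum_aw_a(-1)^{J_a}P_{J_a}(z_a(u))\,[D_a(s)+D_a(t)]. \tag{4}
$$

These sums converge well beyond the initial neighborhood. Indeed, $P_J(1+2x)$ has non-negative Taylor coefficients, so the coefficient $x_{nk}$ of $s^nt^k$ in Eq. (3) is non-negative for $n,k\ge1$. It receives contributions only from $J_a\ge1$. Crossing and assumption 3 then give $x_{1k}=x_{k1}\le x_{11}/m_\rho^{2(k-1)}$. Hence $\sum_aw_aP_{J_a}(z_a(t))$ converges absolutely for $|t|<m_\rho^2$, and the identities below extend analytically to $|t|<\Delta_\rho$.

In the spirit of Roy's representation [13], we compare each meson with one of spin $p_a=0$ or $1$, according to whether $J_a$ is even or odd:

$$
F^2\mathcal M=-2\xi m_\pi^2+\sum_aw_aE_a+Z,\qquad E_a(s,t)=D_a(s)z_a(t)^{p_a}+D_a(t)z_a(s)^{p_a}. \tag{5}
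$$

Let $Q_a(t)=P_{J_a}(z_a(t))-z_a(t)^{p_a}$. This polynomial has non-negative coefficients, vanishes at $t=0$, and is identically zero for $J_a\le1$. We use the identity

$$
D_a(s)\,[z_a(t)+z_a(u)]=2sm_a^2/\Delta_a \tag{6}
$$

and its permutations. Eqs. (3) and (4) then give two expressions for the remainder:

$$
\begin{aligned}
Z(s,t)&=\sum_aw_aD_a(s)Q_a(t)-s\sum_{\rm odd}\frac{2w_aD_a(t)}{\Delta_a}\\
&=\tilde C(u)+\sum_aw_a(-1)^{J_a}Q_a(u)[D_a(s)+D_a(t)].
\end{aligned} \tag{7}
$$

The first shows that $Z$ vanishes at $s=0$ and at $t=0$. The second shows that it is constant along $u=0$, so it vanishes there too. Setting $u=0$ in the first expression we find

$$
\sum_aw_a\frac{m_a^2\,Q_a(t)}{\Delta_a+t}=\sum_{\rm odd}\frac{2w_aD_a(t)}{\Delta_a}\le\frac{2\nu t}{1-t/m_\rho^2}, \tag{8}
$$

where the inequality holds for $0<t<\Delta_\rho$. This sum rule generates null constraints of the kind used in Refs. [11, 12]. All its terms are positive, so it controls all higher spins at once.

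We insert Eq. (8) in the first line of Eq. (7), and fix $\tilde C$ in the second line from $Z(s,0)=0$. With $h_a(t)=w_am_a^2Q_a(t)/(\Delta_a+t)$, the result is

$$
Z(s,t)=-su\sum_a\frac{h_a(t)}{m_a^2-s},\qquad Z(s,u)=-su\sum_a(-1)^{J_a}h_a(t)\Big[\frac1{m_a^2-s}+\frac1{m_a^2-u}\Big].
$$

The $I=0$ combination in Eq. (1) is therefore

$$
Z^0=-su\Big\{\sum_{\rm even}h_a(t)\Big[\frac3{m_a^2-s}+\frac1{m_a^2-u}\Big]-\sum_{\rm odd}\frac{2h_a(t)}{m_a^2-u}\Big\}. \tag{9}
$$

We now project on the S wave. Let $q=s-4m_\pi^2$, $t=-\tau q$ and $u=-(1-\tau)q$, and denote by $\langle\cdot\rangle$ the average over $0\le\tau\le1$. The planar partial wave is $t_\infty=\langle T^0\rangle/32\pi$, and we define $A(s)=16\pi F^2t_\infty(s)$. From Eqs. (1), (5) and (6),

$$
A=-\tfrac52\xi m_\pi^2+\sum_{\rm even}w_aa_+(m_a)+\sum_{\rm odd}w_aa_-(m_a)+R,\qquad R=\tfrac12\langle Z^0\rangle, \tag{10}
$$

$$
a_+=\tfrac32D_a(s)+\langle D_a(t)\rangle,\qquad a_-=\frac{(3s+q)m_a^2}{2\Delta_a}+2z_a(s)\langle D_a(t)\rangle .
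$$

Here $\langle D_a(t)\rangle=(m_a^4/q)\ln(1+q/m_a^2)-m_a^2$. Separating the infinite-mass limit, we write $a_+=s+2m_\pi^2+b_+/m_a^2$ and $a_-=s+2m_\pi^2+b_-/\Delta_a$, with

$$
\begin{aligned}
b_+&=\frac32\,\frac{s^2}{1-s/m_a^2}+\Big\langle\frac{t^2}{1-t/m_a^2}\Big\rangle,\\
b_-&=2m_\pi^2(3s+q)-2sq+\frac23q^2+2\Big\langle\frac{t^2(s+q+t)}{m_a^2-t}\Big\rangle .
\end{aligned} \tag{11}
$$

It remains to bound $R$. We take $s$ complex, with ${\rm Re}\,q>0$ and $|q|<2\Delta_\rho$. Since $Z^0$ is symmetric in $t$ and $u$, we may average over $\tau\le1/2$, where $|tu|$ has mean value $|q|^2/6$. On that range

$$
|m_a^2-u|\ge m_a^2,\qquad |m_a^2-s|\ge m_a^2\frac{|{\rm Im}\,s|}{|s|},\qquad |h_a(t)|\le h_a(|t|)\,\frac{\Delta_\rho+|q|/2}{\Delta_\rho-{\rm Re}\,q/2}.
$$

Only mesons with $m_a\ge m_\rho$ appear in Eq. (9). Summing over them with Eq. (8), we obtain

$$
|R|\le\nu\,\frac{|s||q|^2}{6}\;\frac{1+3|s|/|{\rm Im}\,s|}{m_\rho^2-|q|/2}\;\frac{\Delta_\rho+|q|/2}{\Delta_\rho-{\rm Re}\,q/2}. \tag{12}
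$$

## 3. Unitarity and the $N_c$ dependence of poles

Let $t(s;N_c)$ be the full scalar-isoscalar partial wave. In the elastic region, unitarity gives ${\rm Im}\,t^{-1}=-\sqrt{1-4m_\pi^2/s}$, which does not depend on $N_c$. The inverse amplitudes on the first and second sheets thus differ by a kinematic function, and have the same $N_c$ derivative.

At a complex point where $t_\infty\ne0$, the $1/N_c$ expansion is

$$
t^{-1}(s;N_c)=\frac{N_c}{3\,t_\infty(s)}+B(s)+O(1/N_c). \tag{13}
$$

The function $B$ contains the unitarity term and the whole first $1/N_c$ correction, including chiral logarithms and resonance loops. The choice of $\mu$ in Ref. [3] is a prescription for part of $B$. However, $B$ disappears when we differentiate:

$$
\frac{\partial t^{-1}}{\partial\ln N_c}\bigg|_{N_c=3}=\frac{1+\epsilon(s)}{t_\infty(s)},\qquad \epsilon=O(1/N_c^2). \tag{14}
$$

This equation defines $\epsilon$. As in Ref. [3], $N_c$ is treated as a continuous variable through the expansion.

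Near the pole, $t_{II}\simeq g^2/[16\pi(s_\sigma-s)]$, with $\sqrt{s_\sigma}=M-i\Gamma/2$. Hence $\partial_st_{II}^{-1}=-16\pi/g^2$ at $s_\sigma$. We differentiate $t_{II}^{-1}(s_\sigma(N_c);N_c)=0$, as is done for quark masses in Feynman–Hellmann arguments [14]. With a dot denoting $d/d\ln N_c$ at $N_c=3$, we find

$$
v\equiv\dot M-\frac i2\dot\Gamma=(1+\epsilon)\,\frac{g^2F^2}{2\sqrt{s_\sigma}\,A(s_\sigma)}. \tag{15}
$$

The direction of motion is then

$$
\arg v=\beta-\arg A(s_\sigma)+\arg(1+\epsilon),\qquad \beta=\arg\big(g^2/\sqrt{s_\sigma}\big). \tag{16}
$$

It does not depend on $F$, nor on a real $\epsilon>-1$.

The correction $\epsilon$ vanishes identically in the elastic one-loop IAM with the scaling of Ref. [3]. It also vanishes in any scheme $t^{-1}=V^{-1}-G$ with $V\propto1/N_c$ and $G$ fixed. Those schemes additionally need a model for $t_\infty$, which we do not. In QCD the natural size of $\epsilon$ is $1/9$, and the large unitarity term does not contribute to it. We do not prove a bound on $\epsilon$. Instead, we state for each result how large it may be.

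## 4. The pole associated to the σ

Table 1 lists two dispersive determinations of the pole and its coupling.

**Table 1.** The $\sigma$ pole. The second row has been conjugated and its coupling divided by $\sqrt2$ to match our conventions.

| Source | $\sqrt{s_\sigma}$ (MeV) | $g$ (GeV) | $\beta$ |
|---|---|---|---|
| Ref. [15], Table 3 | $458(14)-279(10)\,i$ | $3.61(13)\,e^{-1.30(5)i}$ | $-117.6^\circ\pm6^\circ$ |
| Ref. [16], central values | $442-274\,i$ | $3.37\,e^{-1.33i}$ | $-121^\circ$ |

We use the central values of the first row. In GeV units,

$$
s_\sigma=0.1319-0.2556\,i,\qquad q=0.0540-0.2556\,i,\qquad m_\rho^2=0.6006,\qquad\Delta_\rho=0.5227 .
$$

Let $\mathbb D(c,r)$ denote the closed disc of center $c$ and radius $r$.

For even spins, $1/(1-s/m_a^2)$ lies on the circle of center $\frac12-\frac i2{\rm Re}\,s/|{\rm Im}\,s|$ and radius $|s|/(2|{\rm Im}\,s|)$, whatever the mass. Since ${\rm Re}\,t\le0$, the factor $1/(1-t/m_a^2)$ lies in $\mathbb D(\frac12,\frac12)$. Eq. (11) then gives $b_+\in\mathbb D(c_+,r_+)$, with

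$$
c_+=-0.0724-0.0366\,i,\qquad r_+=0.0812 .
$$

For odd spins, the last term of $b_-$ is bounded by $2|q|^2(|s|/3+|q|/12)/m_\rho^2<0.027$. Eq. (12) gives $|R|<0.041\,\nu$. Adding the two radii, and calling $c_-$ the polynomial part of $b_-$, we have

$$
c_-=0.0923+0.0368\,i,\qquad r_-=0.068 .
$$

Every planar theory satisfying assumptions 1–3 therefore obeys

$$
A(s_\sigma)\in A_0+\lambda\,\mathbb D(c_+,r_+)+\nu\,\mathbb D(c_-,r_-),\qquad A_0=s_\sigma+\big(2-\tfrac52\xi\big)m_\pi^2 . \tag{17}
$$

We can also fix the sign of ${\rm Im}\,A$. For an even spin,

$$
{\rm Im}\,a_+=-|{\rm Im}\,s|\,m_a^4\Big[\frac{3}{2|m_a^2-s|^2}-\Big\langle\frac{\tau}{|m_a^2+\tau q|^2}\Big\rangle\Big].
$$

Since ${\rm Re}\,q>0$, we have $|m_a^2-s|^2=|\Delta_a-q|^2\le m_a^4+|q|^2$ and $|m_a^2+\tau q|^2\ge m_a^4+\tau^2|q|^2$. The bracket is thus at least

$$
\frac1{2|q|^2}\Big[\frac{3r}{1+r}-\ln(1+r)\Big],\qquad r=\frac{|q|^2}{m_a^4}<11.3 .
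$$

The function in square brackets vanishes at $r=0$, increases up to $r=2$, and then decreases. It is still positive at $r=15$. Hence ${\rm Im}\,a_+<0$ for every mass above threshold.

Each odd spin, together with its share of $R$, contributes to ${\rm Im}\,A$ at most

$$
w_a\,[-0.2556+(0.0368+0.068)/0.5227]<0 .
$$

The term with $\xi$ is real. We conclude that

$$
{\rm Im}\,A(s_\sigma)<0 \tag{18}
$$

for every spectrum, every set of couplings and every $\xi$. In particular $t_\infty(s_\sigma)\ne0$, as Eq. (13) requires.

## 5. Resonance behavior as $N_c$ grows

Let us first check Eq. (15) on the $\rho$. Ref. [15] gives $\sqrt{s_\rho}=762.5-73.2\,i$ MeV and $g_\rho=6.01\,e^{-0.09i}$. If we keep only the $\rho$ pole in the planar P wave, with coupling $|g_\rho|$, the same argument gives $\dot s_\rho=e^{-0.18i}(m_\rho^2-s_\rho)$. This means $\dot M=0.02$ GeV and $\dot\Gamma=-0.14\ {\rm GeV}\simeq-\Gamma$, as expected for a $\bar qq$ state.

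For the $\sigma$, Eqs. (16) and (18) at $\epsilon=0$ confine the velocity to the half plane $-117.6^\circ<\arg v<62.4^\circ$. Equivalently,

$$
\dot\Gamma+3.8\,\dot M>0 . \tag{19}
$$

A state that narrows at constant mass has $\arg v=90^\circ$. To reach this direction, the factor $1+\epsilon$ must rotate $v$ by more than $27.6^\circ$. Therefore, **the $\sigma$ cannot become narrower at constant mass unless $|\epsilon|>\sin27.6^\circ=0.46$**, four times its natural size. This excludes the $\bar qq$, glueball and narrow tetraquark scalings together, even if the planar theory contains a light scalar.

Eq. (19) still allows the width to decrease while the mass rises. We now exclude this with mild information on the spectrum. We take $2/3\le\xi\le4/3$, so that $0.1059\le{\rm Re}\,A_0\le0.1385$.

Define $\Phi_\delta(z)={\rm Re}(e^{i\delta}z)$. By Eq. (18), the inequality $\Phi_\delta(A)\ge0$ implies $\arg A\ge-90^\circ-\delta$. At $\epsilon=0$, Eq. (16) then gives

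$$
-117.6^\circ<\arg v\le-\chi,\qquad \chi=27.6^\circ-\delta . \tag{20}
$$

If $\chi>0$, the width grows, and it continues to do so for any $|\epsilon|<\sin\chi$.

We only need $-10^\circ\le\delta\le20^\circ$. From Eqs. (10) and (17),

$$
\Phi_\delta(A)\ge\Phi_\delta(0.1059-0.2556\,i)+\nu\,[\Phi_\delta(c_-)-r_-]+\sum_{\rm even}w_a\Phi_\delta(e_a),\qquad e_a=\frac{b_+}{m_a^2}. \tag{21}
$$

The coefficient of $\nu$ is positive throughout this range, so odd spins only help. The last sum can be bounded in two ways.

The first uses only $\lambda$. By Eq. (17), the sum is at least $\lambda[\Phi_\delta(c_+)-r_+]$.

The second assumes that all even-spin mesons have $m_a\ge m_0\ge m_\rho$. We have

$$
\frac{\partial e_a}{\partial(1/m_a^2)}=\tfrac32D_a(s)^2+\langle D_a(t)^2\rangle .
$$

For $m_a\ge m_\rho$, both $D_a(s)^2$ and $D_a(t)^2$ have phases between $-183^\circ$ and $-113^\circ$. Hence $\Phi_\delta(e_a)$ decreases from zero as the mass is lowered, and the sum is at least $(1-w_\rho)\Phi_\delta(e(m_0))$. The closed form of $a_+$ gives

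$$
e(m_\rho)=-0.2348-0.1238\,i,\qquad e(1\ {\rm GeV})=-0.1255-0.0969\,i .
$$

Finally, $w_\rho\ge1/3$ implies $\nu\ge0.637$. Substituting these numbers makes the right-hand side of Eq. (21) positive at the values of $\delta$ listed in Table 2.

**Table 2.** Each row is sufficient for $\dot\Gamma>0$. The last two columns are rounded down.

| | Planar input | $\delta$ | $\chi$ | Width grows for $\lvert\epsilon\rvert$ below |
|---|---|---|---|---|
| (a) | No meson lighter than the $\rho$ | $19^\circ$ | $8^\circ$ | 0.13 |
| (b) | As (a), and $w_\rho\ge1/3$ | $7^\circ$ | $20^\circ$ | 0.34 |
| (c) | Even spins above 1 GeV, and $w_\rho\ge1/3$ | $-6^\circ$ | $33^\circ$ | 0.54 |
| (d) | $\lambda\le1.2\ {\rm GeV}^{-2}$, any scalar masses | $16^\circ$ | $11^\circ$ | 0.19 |
| (e) | $\lambda\le0.4\ {\rm GeV}^{-2}$, any scalar masses | $-9^\circ$ | $36^\circ$ | 0.58 |

Several remarks are in order.

- Row (c) is the realistic case. The physical $\rho$ coupling gives $w_\rho=|g_\rho|^2F^2\Delta_\rho/m_\rho^4=0.44$ for $F=92$ MeV. Large-$N_c$ lattice calculations place the lightest $\bar qq$ scalar at about $1.4$–$1.5\,m_\rho$ [17].

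- Rows (d) and (e) contain the input of Ref. [3]. In the chiral limit, the $O(p^4)$ term of the $\pi^0\pi^0$ amplitude gives $\lambda=4(3L_2+L_3)/F^2$. The central values of the three IAM fits of Ref. [3] satisfy (e) at $\mu=770$ MeV, and (d) for all $\mu\ge500$ MeV. Thus one inequality replaces both the fit and the unitarization.

- In every row, narrowing at constant mass would require $|\epsilon|>1$, since $v$ would have to be rotated by more than $90^\circ$.

- The rate is bounded too. The triangle inequality applied to Eq. (17), with $\sum_aw_a=1$, gives $|A|<0.56\ {\rm GeV}^2$ in every row. For $\epsilon=0$ and $F=92$ MeV, Eq. (15) then yields $\dot\Gamma>0.36\sin\chi$ GeV.

- The angles refer to the central values of Ref. [15]. The error on $\beta$ is $6^\circ$, and that on the pole position adds a few degrees. This is comparable to the margin in rows (a) and (d). It is well below the margin in rows (b), (c) and (e), and below the $27.6^\circ$ of the first result.

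- The fits of Ref. [10] correspond to $\dot M=0.28(11)$ GeV and $\dot\Gamma=0.21(2)$ GeV. These values satisfy Eq. (19) and have the sign derived here.

## 6. Conclusions

We have expressed the $N_c$ velocity of the $\sigma$ pole in terms of its residue and the planar partial wave. The first $1/N_c$ correction, which carries the scale ambiguity of earlier calculations, drops out of this relation. Crossing and positivity then bound the planar partial wave without specifying the meson spectrum.

Two results follow. For arbitrary planar scalars, the $\sigma$ cannot narrow at constant mass unless a term of order $1/N_c^2$ exceeds 46% of the leading one. Under any one of the conditions in Table 2, its width grows. The behavior found for the $\sigma$ in Ref. [3] is therefore a consequence of the phase of the measured residue and of general properties of the planar limit.

These results assume the planar properties of Section 2 and the stated limits on $\epsilon$. They concern the derivative at $N_c=3$, and not the fate of the pole at very large $N_c$. The argument of Section 3 also applies to the $\kappa$, but we have not derived the corresponding bound for $\pi K$ scattering. Neither have we treated the $f_0(980)$ and $a_0(980)$.

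## References

1. G. 't Hooft, Nucl. Phys. B **72** (1974) 461; E. Witten, Nucl. Phys. B **160** (1979) 57.
2. S. Weinberg, Phys. Rev. Lett. **110** (2013) 261601; T. D. Cohen, F. J. Llanes-Estrada, J. R. Peláez and J. Ruiz de Elvira, arXiv:1405.4831.
3. J. R. Peláez, Phys. Rev. Lett. **92** (2004) 102001; arXiv:hep-ph/0411107.
4. J. R. Peláez and G. Ríos, Phys. Rev. Lett. **97** (2006) 242002.
5. J. Nieves, A. Pich and E. Ruiz Arriola, arXiv:1107.3247; Z.-H. Guo and J. A. Oller, arXiv:1104.2849.
6. L.-Y. Dai and U.-G. Meißner, arXiv:1706.10123.
7. Z. X. Sun, L. Y. Xiao, Z. Xiao and H. Q. Zheng, arXiv:hep-ph/0503195; J. Nieves and E. Ruiz Arriola, arXiv:0904.4344.
8. J. Nieves and E. Ruiz Arriola, Phys. Lett. B **679** (2009) 449.
9. J. Nebreda, J. R. Peláez and G. Ríos, arXiv:1107.4200.
10. R. Cordoba, Y. He, M. Kruczenski, D. Ping, J. Mohanty and E. Alegria, arXiv:2611.16824.
11. J. Albert and L. Rastelli, arXiv:2203.11950; C. Fernandez, A. Pomarol, F. Riva and F. Sciotti, arXiv:2211.12488.
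12. S. Bocchia and A. Guerrieri, arXiv:2610.31578.
13. S. M. Roy, Phys. Lett. B **36** (1971) 353.
14. J. Ruiz de Elvira, U.-G. Meißner, A. Rusetsky and G. Schierholz, arXiv:1706.09015.
15. M. Hoferichter, J. Ruiz de Elvira, B. Kubis and U.-G. Meißner, arXiv:2312.15015, based on R. García-Martín, R. Kamiński, J. R. Peláez and J. Ruiz de Elvira, Phys. Rev. Lett. **107** (2011) 072001.
16. B. Moussallam, Eur. Phys. J. C **71** (2011) 1814.
17. G. S. Bali et al., arXiv:1304.4437; M. García Pérez, A. González-Arroyo and M. Okawa, arXiv:2011.13061.
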